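# Lyapunov exponents in nearly linear time and beyond uniform hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda$ be the top Lyapunov exponent of a product of real $d\times d$ matrices, drawn from a finite family by an irreducible Markov chain. For dominated (projectively uniformly hyperbolic) systems we express $\lambda$ through an infinite matrix, in every dimension. We obtain $m$ binary digits of $\lambda$, or of any fixed derivative of it, in $O(m\log^2m)$ arithmetic operations when $d=2$ and in $O(m^{d-1}\log m)$ when $d\ge3$. The previous bound was $O(m^3)$, for $d=2$. We then remove the hyperbolicity assumption for two classes of systems. The exponent is computable in time polynomial in $m$ for every finite family of non-negative matrices, and for every finitely supported random walk on $\mathrm{GL}_2(\mathbb Z)$.

## 1 Introduction

### 1.1 Preliminaries and main results

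This article concerns the cost of computing the top Lyapunov exponent to high precision. For uniformly hyperbolic $2\times2$ systems we lower that cost from cubic to nearly linear in the number of digits. We also treat all dimensions, and two classes of systems that need not be uniformly hyperbolic.

Let $\{A_i\}_{i\in X}$ be finitely many real $d\times d$ matrices, $d\ge2$, not necessarily invertible. Let $(x_n)$ be a stationary Markov chain on $X$ with irreducible transition matrix $P$. By [FK60] and [K73], almost surely
$$\lambda=\lim_{n\to\infty}\frac1n\log\|A_{x_{n-1}}\cdots A_{x_0}\|=\lim_{n\to\infty}\frac1n\,\mathbb E\log\|A_{x_{n-1}}\cdots A_{x_0}\|\in[-\infty,\infty).$$
We want $\lambda$ with error at most $\varepsilon=2^{-m}$. The system is fixed, and implied constants may depend on it. We count field operations and comparisons of real numbers. We also allow a bounded number of logarithms, and the $O(\log m)$ square roots that produce roots of unity for the fast Fourier transform.

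Kingman [K73] and Peres [Pe92] both singled out the calculation of $\lambda$ as a central problem. For positive matrices, Pollicott [Po10] gave a method based on Fredholm determinants, whose cost for $d=2$ is $\exp(O(\sqrt m))$; see also [JM19, WS19]. Bandtlow and Slipantschuk [BS20], following Wormell [W17], proved exponential convergence of polynomial discretizations of one-dimensional transfer operators and applied them to Lyapunov exponents. The closest work to ours is that of Alibabaei. He obtained an infinite-matrix formula and the bound $O(m^3)$, first for positive invertible $2\times2$ matrices [A26a], and then for projectively uniformly hyperbolic ones over a Markov shift, given a multicone [A26b].

Our first three theorems strengthen Theorems 1.1, 1.2 and 1.4 of [A26b]. Their hypothesis is *domination* (Definition 2.1), which for invertible $2\times2$ matrices is exactly the hypothesis of that paper.

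**Theorem 1.1.** *Suppose the system is dominated. Then there are an integer $N$, a finite set $C$ with a probability vector $\pi$, an infinite matrix $T$ of norm at most $1/16$ on $\ell^1(\mathbb N_0^{d-1})^C$, and a vector $\boldsymbol v$ in that space, such that*
$$\lambda=\frac1N\sum_{n=0}^\infty[T^n\boldsymbol v]_0,\qquad [u]_0:=\sum_{s\in C}\pi_su_{s,0}.$$
*These data can be computed from $\{A_i\}$ and $P$ alone. No multicone has to be supplied.*

**Theorem 1.2.** *For a dominated system, $\lambda$ can be approximated within $2^{-m}$ using*
$$O(m\log^2m)\quad(d=2),\qquad\qquad O(m^{d-1}\log m)\quad(d\ge3)$$
*arithmetic operations. For rational data, $m^d(\log m)^{O(1)}$ bit operations suffice.*

**Theorem 1.3.** *Let $A_i(t)$ and $P(t)$ be real analytic in $t$, with the support of $P(t)$ fixed, and suppose the system is dominated at $t_0$. For each fixed $q$, the derivative $\lambda^{(q)}(t_0)$ can be approximated within $2^{-m}$ with the arithmetic cost stated in Theorem 1.2.*

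Non-negative matrices need not be dominated. Protasov and Jungers [PJ12] gave bounds for their exponent, and proved convergence under conditions that include the existence of a positive product. Closed formulas exist when one matrix has rank one [FV25]. The method of [A26a] covers invertible $2\times2$ families without generalized heteroclinic connections, which excludes parabolic matrices. We need no condition besides non-negativity.

**Theorem 1.4.** *Let the $A_i$ be arbitrary non-negative $d\times d$ matrices. Whether $\lambda=-\infty$ can be decided from the zero patterns of $P$ and the $A_i$. If $\lambda$ is finite, it can be approximated within $2^{-m}$ using $O(m^{3d-1}\log m)$ arithmetic operations.*

The last theorem allows elliptic matrices and cancellation, so there need not be any invariant cone.

**Theorem 1.5.** *For an i.i.d. product with any finitely supported law on $\mathrm{GL}_2(\mathbb Z)$, the exponent $\lambda$ can be approximated within $2^{-m}$ using $O(m^6\log m)$ arithmetic operations.*

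For rational data, the algorithms of Theorems 1.4 and 1.5 use polynomially many bit operations. The constants in the error bounds are explicit for Theorems 1.2 and 1.4. For Theorem 1.5 they come from a theorem of Le Page, and we do not estimate them. We do not claim that the exponents are optimal, and we do not settle the case of general real matrices, even for $d=2$.

### 1.2 Roadmap of the paper

Section 2 contains definitions and standard facts on fast polynomial arithmetic. Section 3 proves Theorem 1.1. The plan of lifting the chain, choosing charts and expanding in monomials is taken from [A26a, A26b]. Our charts come directly from the dominated splitting, and they make $T$ a contraction in operator norm.

Section 4 proves Theorem 1.2. We neither sum the series nor write down the matrix. Instead we approximate $(I-T)^{-1}$ by the Newton iteration of Schulz [S33], doubling the truncation degree at each step. The resulting recursion is akin to Hackbusch's multigrid method of the second kind [H85]. Section 5 deduces Theorem 1.3.

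Section 6 proves Theorem 1.4 by a different method. We round vectors to a geometric grid, as in approximation schemes for counting problems [SVV12]. The rounding errors are not discarded: they evolve linearly, and we carry them exactly as the variables of a polynomial. Section 7 combines this method with a last-exit decomposition to prove Theorem 1.5.

### 1.3 Example 1

Consider the base-$4$ Cantor sets with digit sets $\{0,1,3\}$ and $\{0,2,3\}$. By Kenyon and Peres [KP91], the intersection of one with almost every translate of the other has dimension $\lambda/\log4$, where $\lambda$ is the exponent of the uniform i.i.d. product of
$$\begin{pmatrix}2&0\\1&1\end{pmatrix},\quad\begin{pmatrix}1&1\\2&0\end{pmatrix},\quad\begin{pmatrix}2&0\\1&2\end{pmatrix},\quad\begin{pmatrix}1&2\\0&2\end{pmatrix}.$$
The third matrix is parabolic, and this example is left open in [A26a]. Theorem 1.4 gives $m$ digits of the dimension in $O(m^5\log m)$ operations.

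### 1.4 Example 2

The random Fibonacci sequence $t_n=\pm t_{n-1}\pm t_{n-2}$ is driven by the four matrices $\left(\begin{smallmatrix}0&1\\ \pm1&\pm1\end{smallmatrix}\right)$, one of which has order six. Viswanath [V00] found its growth rate $e^\lambda=1.13198824\ldots$. By Theorem 1.5, the digits of this constant are computable in polynomial time.

## 2 Preparation

### 2.1 Markov shifts and domination

We write $\|\cdot\|$ for the sum of the absolute values of the entries of a vector or matrix, and $\mathbf 1$ for a column of ones. A word or sequence is *admissible* if all its transitions have positive probability. Let $\widehat\Sigma$ be the compact space of two-sided admissible sequences, with shift $\sigma$, and put $A^n(x)=A_{x_{n-1}}\cdots A_{x_0}$.

**Definition 2.1.** The system is *dominated* if there is a continuous splitting $\mathbb R^d=E^+(x)\oplus E^-(x)$ over $\widehat\Sigma$, with $\dim E^+=1$, such that
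$$A_{x_0}E^+(x)=E^+(\sigma x),\qquad A_{x_0}E^-(x)\subset E^-(\sigma x),$$
and for some $n$ the ratio $\|A^n(x)|_{E^-}\|_{\rm op}/\|A^n(x)|_{E^+}\|_{\rm op}$ is less than $1$ for all $x$. Here $\|\cdot\|_{\rm op}$ is the Euclidean operator norm.

This ratio is continuous in $x$ and submultiplicative in $n$. Hence it tends to $0$ uniformly as $n\to\infty$.

### 2.2 Fast polynomial arithmetic

The following facts are classical; see [ASU75, GG13].

**Lemma 2.2.** *Fix $r\ge1$. Each of the following costs $O(K^r\log K)$ operations:*

1. *multiplying two polynomials of degree at most $K$ in $r$ variables;*
2. *making a linear substitution in a homogeneous polynomial of degree $K$ in $r+1$ variables;*
3. *making a linear substitution in a polynomial of degree at most $K$ in $r$ variables.*

*Proof.* For (1), substitute $z_j=z^{(2K+1)^{j-1}}$ and use the fast Fourier transform.

For (2), Gaussian elimination writes any square matrix as a bounded product of permutation matrices, diagonal matrices and shears $z_i\mapsto z_i+tz_j$. The first two kinds cost $O(K^r)$. For a shear, group the terms by the exponents of the other $r-1$ variables. This gives $O(K^{r-1})$ binary forms, and each undergoes a shift $p(z)\mapsto p(z+t)$. If $p=\sum p_iz^i$, the coefficient of $z^k$ in $p(z+t)$ is
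$$\frac1{k!}\sum_{i\ge k}i!\,p_i\,\frac{t^{i-k}}{(i-k)!},$$
so a shift is one convolution of length $O(K)$.

For (3), homogenize and apply (2). ∎

## 3 Explicit representation of the Lyapunov exponent

In Sections 3 and 4 the system is dominated.

### 3.1 Block extension and local charts

For $N\ge1$, let $C$ be the set of admissible words of length $2N$, and put
$$s_k=(x_{(k-1)N},\dots,x_{(k+1)N-1})\in C.$$
Then $(s_k)$ is a stationary Markov chain. Let $Q$ be its transition matrix and $\pi$ the law of $s_0$. We will not need $Q$ to be irreducible or aperiodic.

Given invertible matrices $(F_s)_{s\in C}$ and a transition from $s=(x_{-N},\dots,x_{N-1})$ to $s'$, define
$$B_{ss'}=F_{s'}^{-1}A_{x_{N-1}}\cdots A_{x_0}F_s .$$

**Lemma 3.1.** *There are $N$ and $F_s\in\mathrm{GL}_d(\mathbb Q)$ such that every $B_{ss'}=(b_{jk})_{0\le j,k\le d-1}$ satisfies*
$$\sum_{(j,k)\ne(0,0)}|b_{jk}|<\frac{|b_{00}|}{100}.\tag{3.1}$$

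*Proof.* For each $s$, pick $x^s\in\widehat\Sigma$ with $s_0(x^s)=s$. Let the columns of $F_s$ be a unit vector of $E^+(x^s)$, followed by an orthonormal basis of $E^-(x^s)$. By compactness, $F_s^{\pm1}$ is bounded uniformly in $s$ and $N$.

Take $x$ with $s_0(x)=s$ and $s_1(x)=s'$. Let $e(x)$ be a unit vector of $E^+(x)$, and let $\varphi(x)$ be the row vector with kernel $E^-(x)$ and $\varphi(x)e(x)=1$. Put $a=\|A^N(x)|_{E^+}\|_{\rm op}>0$. Domination gives
$$A^N(x)=\pm a\big(e(\sigma^Nx)\varphi(x)+o(1)\big),$$
uniformly as $N\to\infty$.

The sequences $x$ and $x^s$ agree on $[-N,N-1]$, and so do $\sigma^Nx$ and $x^{s'}$. Let $e_0$ be the first standard basis vector. Uniform continuity of the splitting gives
$$\varphi(x)F_s=\pm e_0^\top+o(1),\qquad F_{s'}^{-1}e(\sigma^Nx)=\pm e_0+o(1).$$
Thus $B_{ss'}=\pm a(e_0e_0^\top+o(1))$, and (3.1) holds for large $N$. The condition is open, so the $F_s$ may be made rational. ∎

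We can therefore find $N$ and $(F_s)$ by enumerating all rational candidates and testing (3.1). This search does not involve $m$. We fix its outcome, and from now on use only (3.1).

### 3.2 The infinite matrix

For a power series $u=\sum_\alpha u_\alpha z^\alpha$ in $z=(z_1,\dots,z_{d-1})$, put $|u|_\rho=\sum_\alpha|u_\alpha|\rho^{|\alpha|}$. These norms are submultiplicative. For a tuple $u=(u_s)_{s\in C}$, put $|u|_\rho=\max_s|u_s|_\rho$. Let $\mathcal A\cong\ell^1(\mathbb N_0^{d-1})^C$ be the Banach space of tuples with $|u|_1<\infty$. Operator norms refer to $\mathcal A$, and $[u]_0=\sum_s\pi_su_s(0)$.

For $B=B_{ss'}$, define $g$, $f=f_{ss'}=(f_1,\dots,f_{d-1})$ and $\ell=\ell_{ss'}$ by
$$g(z)=\sum_{k\ge1}\frac{b_{0k}}{b_{00}}z_k,\qquad B\binom1z=b_{00}(1+g(z))\binom1{f(z)},\qquad \ell=\log|b_{00}|+\log(1+g).$$
By (3.1),
$$|g|_2\le\frac1{50},\qquad |f_j|_2\le\frac{1/50}{1-1/50}<\frac1{32}.\tag{3.2}$$
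Define
$$(Tu)_s=\sum_{s'}Q_{ss'}\big(u_{s'}\circ f_{ss'}-u_{s'}(0)\big),\qquad \boldsymbol v_s=\sum_{s'}Q_{ss'}\ell_{ss'}.$$
In the monomial basis, the $((s,\beta),(s',\alpha))$ entry of $T$ is $Q_{ss'}$ times the coefficient of $z^\beta$ in $f_{ss'}^\alpha$ if $\alpha\neq0$, and is zero if $\alpha=0$.

Let $\Pi_K$ delete all terms of total degree greater than $K$, and put $T_K=\Pi_KT\Pi_K$.

**Lemma 3.2.** *We have $\|T\|\le1/16$, and $\|T-T_K\|\le2^{-K}/16$ for $K\ge1$. This remains true for complex $B_{ss'}$ and $Q$, provided (3.1) holds and $\sum_{s'}|Q_{ss'}|\le2$ for all $s$.*

*Proof.* By (3.2), $|f^\alpha|_2\le32^{-|\alpha|}$. Only $\alpha\ne0$ contributes to $Tu$, so $|Tu|_1\le|Tu|_2\le|u|_1/16$. It follows that $\|(I-\Pi_K)T\|\le2^{-K-1}/16$. Similarly,
$$\|T(I-\Pi_K)\|\le2\cdot32^{-K-1}\le2^{-K-1}/16.$$
Finally, $T-T_K=(I-\Pi_K)T+\Pi_KT(I-\Pi_K)$. ∎

**Theorem 3.3.** *With $R=(I-T)^{-1}=\sum_{n\ge0}T^n$, we have $N\lambda=[R\boldsymbol v]_0$.*

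*Proof.* Let $\mathbf B=B_{s_{n-1}s_n}\cdots B_{s_0s_1}=F_{s_n}^{-1}A^{nN}(x)F_{s_0}$. By (3.2), each $f_{ss'}$ maps the cube $[-1,1]^{d-1}$ into itself, and $1+g>0$ there. So for $z$ in the cube, the first coordinate of $\mathbf B\binom1z$ is non-zero and is the largest in modulus.

That coordinate is an affine function of $z$ without zeros on the cube. Its modulus is therefore at most $2|\mathbf B_{00}|$. Taking for $z$ the origin and the standard basis vectors, we see that all entries of $\mathbf B$ are at most $3|\mathbf B_{00}|$ in modulus.

Put $\zeta_0=0$ and $\zeta_{k+1}=f_{s_ks_{k+1}}(\zeta_k)$. Then
$$\log\|A^{nN}(x)\|=\log|\mathbf B_{00}|+O(1)=\sum_{k=0}^{n-1}\ell_{s_ks_{k+1}}(\zeta_k)+O(1).\tag{3.3}$$
Let $u=R\boldsymbol v$, so that $\boldsymbol v=u-Tu$. Since $\zeta_k$ is determined by $s_0,\dots,s_k$, the Markov property and stationarity give
$$\mathbb E\,\ell_{s_ks_{k+1}}(\zeta_k)=\mathbb E\,\boldsymbol v_{s_k}(\zeta_k)=\mathbb E\,u_{s_k}(\zeta_k)-\mathbb E\,u_{s_{k+1}}(\zeta_{k+1})+[u]_0 .$$
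The sum over $k$ telescopes, and $u$ is bounded on the cube. Hence the expectation of (3.3) is $n[u]_0+O(1)$. Divide by $n$. ∎

Lemmas 3.1 and 3.2 and Theorem 3.3 together prove Theorem 1.1.

## 4 Evaluation in nearly linear time

**Overview of this section.** We construct approximations $R_k$ of $R$ whose number of correct digits doubles with $k$. Each $R_k$ differs from the identity only in degrees at most $2^k$. Applying it requires two applications of $R_{k-1}$ and one fast substitution per transition.

### 4.1 Doubling the precision

Define
$$R_0=I,\qquad R_k=2R_{k-1}-R_{k-1}(I-T_{2^k})R_{k-1}\quad(k\ge1).$$

**Proposition 4.1.** *For every $k\ge0$,*
$$\|R-R_k\|\le\tfrac12\,2^{-2^k},\qquad\|R_k\|\le\sqrt2,\qquad R_k-I=\Pi_{2^k}(R_k-I)\Pi_{2^k}.$$

*Proof.* Since $\|R\|\le16/15$ and $16/15+1/4<\sqrt2$, the first bound implies the second. For $k=0$ we have $\|R-I\|\le1/15$.

For $k\ge1$, put $K=2^k$. Expanding the products shows that
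$$R-R_k=(R-R_{k-1})(I-T)(R-R_{k-1})+R_{k-1}(T-T_K)R_{k-1}.$$
By induction and Lemma 3.2, the norm of the right side is at most
$$\Big(\frac{17}{16}\cdot\frac14+\frac2{16}\Big)2^{-K}<\frac12\,2^{-K}.$$

Both $R_{k-1}$ and $T_K$ preserve the range and the kernel of $\Pi_K$. On the kernel they act as $I$ and $0$ respectively, so $R_k$ acts there as $2I-I=I$. This gives the last assertion. ∎

Put $\Lambda_k=N^{-1}[R_k\Pi_{2^k}\boldsymbol v]_0$. The last assertion of the proposition shows that $\Lambda_k=N^{-1}[R_k\boldsymbol v]_0$. By Theorem 3.3,
$$|\lambda-\Lambda_k|\le\frac{|\boldsymbol v|_1}{2N}\,2^{-2^k}.\tag{4.1}$$
Hence error $2^{-m}$ is reached with $2^k=O(m)$.

### 4.2 Counting operations

**Lemma 4.2.** *For $K\ge2$, computing $\Pi_K\boldsymbol v$, or applying $T_K$ to a tuple of degree at most $K$, costs $O(K^{d-1}\log K)$ operations.*

*Proof.* Write $g(z)=\sum_j\gamma_jz_j$. For $\alpha\ne0$, the coefficients of $z^\alpha$ in $\log(1+g)$ and $(1+g)^{-K}$ are
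$$(-1)^{|\alpha|-1}\frac{(|\alpha|-1)!}{\alpha!}\gamma^\alpha\qquad\text{and}\qquad(-1)^{|\alpha|}\frac{(K+|\alpha|-1)!}{(K-1)!\,\alpha!}\gamma^\alpha .$$
With tables of powers and factorials, each costs $O(1)$. This handles $\boldsymbol v$.

Now let $p$ be a polynomial of degree at most $K$, and let $U(z_0,z)=z_0^Kp(z/z_0)$ be its homogenization. Then
$$p(f(z))=U\Big(b_{00}^{-1}B\binom1z\Big)\,(1+g(z))^{-K}.$$
So $\Pi_K(p\circ f)$ is obtained by one linear substitution and one multiplication. Apply Lemma 2.2 with $r=d-1$ to each transition. ∎

*Proof of Theorem 1.2.* We evaluate $R_ju$ recursively by
$$y=R_{j-1}u,\qquad R_ju=y+R_{j-1}\big(u-y+T_{2^j}y\big).\tag{4.2}$$
By Proposition 4.1, only the terms of degree at most $2^{j-1}$ are passed to the two recursive calls. The other terms are copied. Let $c_j$ be the cost of applying $R_j$ to a tuple of degree at most $2^j$. Lemma 4.2 gives
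$$c_j\le2c_{j-1}+O\big(j\,2^{j(d-1)}\big).$$
Thus $c_k=O(k^22^k)$ for $d=2$, and $c_k=O(k\,2^{k(d-1)})$ for $d\ge3$. With (4.1), this proves the arithmetic bounds.

For rational data, store coefficients with $b$ binary places. Compute each $T_{2^j}y$ exactly and then round it, which causes an error of norm at most $\eta=(2^k+1)^{d-1}2^{-b}$. Let $\epsilon_j$ bound the error in the computed value of $R_ju$. Then $\epsilon_0=0$, and (4.2) gives
$$\epsilon_j\le2\epsilon_{j-1}+\sqrt2\Big(\frac{17}{16}\epsilon_{j-1}+\eta\Big)\le4\epsilon_{j-1}+2\eta .$$
So $\epsilon_k\le4^k\eta$, and $b=O(m)$ suffices. Each level of recursion enlarges the norm of the input by at most a factor $3$, up to these errors. Hence all stored numbers have $O(m)$ bits.

Lemmas 2.2 and 4.2 introduce only factorials and powers of fixed rationals. After clearing denominators, their integers have $O(m\log m)$ bits. Each convolution can be packed into one fast integer multiplication [GG13]. So one application of $T_K$ takes $K^{d-1}m(\log m)^{O(1)}$ bit operations, and summing over the recursion gives $m^d(\log m)^{O(1)}$. The rounded seed $\Pi_{2^k}\boldsymbol v$ is obtained within the same bound, the numbers $\log|b_{00}|$ being evaluated by power series. ∎

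## 5 Calculating the derivatives

Analyticity of $\lambda$ under hypotheses of this kind is known [R79, Pe92, A26b]. The following argument recovers it together with the bound on the cost.

*Proof of Theorem 1.3.* Fix $N$ and $(F_s)$ for $t=t_0$. The stationary vector of an irreducible stochastic matrix is a rational function of its entries. So $B_{ss'}(t)$, $Q(t)$ and $\pi(t)$ extend holomorphically to a neighborhood of a small closed disc $|t-t_0|\le c$. We may assume that (3.1) holds on the disc and that $\sum_{s'}|Q_{ss'}(t)|\le2$ there. We continue $\log|b_{00}(t)|$ as $\log(\pm b_{00}(t))$, with the sign fixed at $t_0$.

Lemma 3.2 and Proposition 4.1 hold throughout the disc, and $\pi(t)$ and $|\boldsymbol v(t)|_1$ are bounded on it. Hence the holomorphic functions $\Lambda_k(t)$ converge uniformly, with error $O(2^{-2^k})$. For real $t$ the limit is $\lambda(t)$, because Theorem 3.3 used only (3.1). Cauchy's estimate now gives
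$$|\lambda^{(q)}(t_0)-\Lambda_k^{(q)}(t_0)|=O\big(q!\,c^{-q}\,2^{-2^k}\big).$$

To find $\Lambda_k^{(q)}(t_0)$, run the algorithm of Section 4 over the ring $\mathbb R[t]/(t-t_0)^{q+1}$. The elimination in Lemma 2.2 works over this ring if one pivots on an entry of least order of vanishing. All other divisions are by non-zero integers or by the units $b_{00}$. Each ring operation costs $O(1)$ for fixed $q$. ∎

## 6 Non-negative matrices

**Overview of this section.** Subsection 6.1 evaluates finite-time expectations of logarithms of non-negative matrix products. It uses no contraction. Subsection 6.2 reduces any non-negative system to finitely many systems that have one contracting loop. For those, Subsection 6.3 shows that finite-time expectations determine the exponent with exponentially small error.

### 6.1 Sums over paths

Fix $d\ge2$ and $H\ge1$. A *network of depth $n$* is a finite acyclic directed graph with a source and a sink, whose paths have at most $n$ edges, together with the following data.

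- Each vertex $v$ has a dimension $d_v\le d$. The source and the sink have dimension $1$.
- Each edge $e:v\to v'$ has a weight $p_e\ge0$ and a non-negative $d_{v'}\times d_v$ matrix $B_e$. This matrix has no zero row, and its non-zero entries lie in $[1/H,H]$.
- The weights $p(\gamma)=\prod_{e\in\gamma}p_e$ of the source-to-sink paths $\gamma$ sum to $1$.

The ordered product $B_\gamma$ of the matrices along such a path is a positive number.

**Proposition 6.1.** *For a network of depth $n\ge2$ with $M$ edges, the sum $\sum_\gamma p(\gamma)\log B_\gamma$ can be approximated within $3^{-n}$ using $O(Mn^{3d-2}\log n)$ operations. For rational data, the number of bit operations is polynomial in $n$ and the size of the input.*

*Proof.* Discard all vertices that lie on no source-to-sink path. Put $\beta=1+1/(2n)$, so that $\beta^n<2$. A *label* at $v$ is a vector $\kappa\in\mathbb Z^{d_v}$ with $\kappa_1=0$. Write $D(\kappa)=\mathrm{diag}(\beta^{\kappa_a})$.

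Given an edge $e:v\to v'$ and a label $\kappa$ at $v$, the vector $B_eD(\kappa)\mathbf 1$ is positive. So there are a unique integer $j=j(e,\kappa)$ and a unique label $\kappa'$ at $v'$ with
$$\beta^{j+\kappa'_a}\le\big(B_eD(\kappa)\mathbf 1\big)_a<\beta^{j+\kappa'_a+1}\qquad\text{for all }a.$$
The matrix
$$S(e,\kappa)=\beta^{-j}D(\kappa')^{-1}B_eD(\kappa)$$
is non-negative, and its row sums lie in $[1,\beta)$.

Give the source the label $0$. A path $e_1,\dots,e_k$ from the source then determines integers $j_1,\dots,j_k$, matrices $S_1,\dots,S_k$ and a final label $\kappa$. They satisfy
$$B_{e_k}\cdots B_{e_1}=\beta^{j_1+\dots+j_k}D(\kappa)\,y,\qquad y=S_k\cdots S_1 .\tag{6.1}$$
The entries of $y$ lie in $[1,\beta^k]\subset[1,2]$. The entries of the left side lie in $[H^{-n},(dH)^n]$. Comparing coordinate $a$ with coordinate $1$ gives
$$|\kappa_a|\log\beta\le n\log(dH^2)+\log2 .$$
Thus $\kappa_a=O(n^2)$, and only $O(n^{2d-2})$ labels occur at each vertex. We generate them in a forward pass. Each rounding takes $O(\log n)$ comparisons with a table of $O(n^2)$ powers of $\beta$.

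Let $\psi$ be the Taylor polynomial of $\log$ of degree $n$ at $3/2$. Then $|\psi-\log|\le3^{-n}$ on $[1,2]$. Let $h(v)$ be the total weight of the paths from $v$ to the sink, computed in a backward pass. For each label $\kappa$ occurring at $v$, define a polynomial of degree at most $n$ in $d_v$ variables by $U_{\mathrm{sink},0}=\psi$ and
$$U_{v,\kappa}(y)=\sum_{e:v\to v'}p_e\Big(h(v')\,j(e,\kappa)\log\beta+U_{v',\kappa'}\big(S(e,\kappa)y\big)\Big).\tag{6.2}$$
Unwinding this recursion gives the exact identity
$$U_{\mathrm{source},0}(1)=\sum_\gamma p(\gamma)\Big((j_1+\dots+j_k)\log\beta+\psi(S_k\cdots S_1)\Big).$$
The only label at the sink is $0$. So by (6.1), each bracket is within $3^{-n}$ of $\log B_\gamma$.

There are $O(Mn^{2d-2})$ pairs $(e,\kappa)$. Each requires one substitution, which costs $O(n^d\log n)$ by Lemma 2.2(3), after padding $S$ with zeros. This proves the arithmetic bound.

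For rational data, run (6.2) in exact arithmetic, keeping $\log\beta$ and $\log(3/2)$ as symbols until the end. The weights and the entries of all $S(e,\kappa)$ have a common denominator of polynomial length. The recursion has depth at most $n$ and degree at most $n$, so all numerators and denominators have polynomial length. ∎

### 6.2 Support extension

Let the $A_i$ be non-negative. Form the graph $\Gamma$ on $X\times\{1,\dots,d\}$ with an edge $(i,a)\to(j,b)$, of weight $A_j(b,a)$, whenever $P_{ij}>0$ and $A_j(b,a)>0$. For a strongly connected component $\mathcal K$ of $\Gamma$, put
$$M^{\mathcal K}_{ij}(b,a)=\begin{cases}A_j(b,a)&\text{if }(i,a),(j,b)\in\mathcal K,\\0&\text{otherwise.}\end{cases}$$
Write $M^{\mathcal K}[k,l]=M^{\mathcal K}_{x_{l-1}x_l}\cdots M^{\mathcal K}_{x_kx_{k+1}}$, and let $\lambda_{\mathcal K}$ be the exponent of $M^{\mathcal K}[0,n]$.

The next lemma is a form of the familiar rule for block triangular products (compare [FKi83]). We include a proof because our matrices may be singular.

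**Lemma 6.2.** *We have $\lambda=\max_{\mathcal K}\lambda_{\mathcal K}$.*

*Proof.* The norm $\|A_{x_n}\cdots A_{x_1}\|$ is the total weight of the paths in $\Gamma$ lying over $x_0,\dots,x_n$. Hence $\lambda\ge\lambda_{\mathcal K}$ for every $\mathcal K$.

Fix a real $c>\max\lambda_{\mathcal K}$. Choose $r$, and then $b$, so large that each of the bounded functions $\phi_{\mathcal K}=\max\{\log\|M^{\mathcal K}[0,r]\|,-b\}$ has mean less than $cr$. Cut $[k,l]$ into blocks of length $r$ and average over the $r$ possible offsets. With the ergodic theorem this gives, almost surely,
$$\log\|M^{\mathcal K}[k,l]\|\le\frac1r\sum_{j=k}^{l-1}\phi_{\mathcal K}(\sigma^jx)+O(1)\le c(l-k)+o(n),$$
uniformly in $0\le k\le l\le n$.

A path never returns to a component that it has left. So the paths of length $n$ fall into polynomially many classes, according to the components visited and the times of change. Each class has total weight at most $e^{cn+o(n)}$. Thus $\lambda\le c$. ∎

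Fix $\mathcal K$ and omit the superscript. If the product of the $M_{ij}$ along some admissible word is zero, then that word occurs almost surely and $\lambda_{\mathcal K}=-\infty$. This can be decided by a finite search through zero patterns. Assume from now on that no such product is zero.

For a non-negative matrix or zero pattern $G$ and a set $V$ of indices, put
$$G(V)=\{b:G(b,a)\ne0\text{ for some }a\in V\}.$$
The following construction uses the classical structure of finite semigroups. Related positivity conditions and decompositions appear in [Ka75, PV12].

**Proposition 6.3.** *One can construct an irreducible finite Markov chain, and non-negative matrices $B_{ss'}$ of compatible sizes at most $d$ on its transitions, such that:*

1. *no $B_{ss'}$ has a zero row;*
2. *along some loop, every column of the product is either zero or strictly positive;*
3. *the exponent of this system equals $\lambda_{\mathcal K}$.*

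*Proof.* Fix $i\in X$. Let $\mathcal S$ be the finite semigroup of zero patterns of the products along admissible loops of positive length at $i$. Choose an idempotent $E\in\mathcal S$ for which $E\mathcal SE$ has the fewest elements.

If $E'\in E\mathcal SE$ is idempotent, then $E'\mathcal SE'\subset E\mathcal SE$, so these sets are equal. Thus $E\in E'\mathcal SE'$, which gives $E=E'E=E'$. Every element of a finite semigroup has an idempotent power. Therefore
$$\text{every element of }E\mathcal SE\text{ has a power equal to }E.\tag{6.3}$$
Since $E^k=E\ne0$ for all $k\geq1$, the graph of $E$ contains a cycle, and hence there is $c$ with $c\in E(c)$. Put $V_0=E(c)$, so that $E(V_0)=V_0$.

We claim that for $a\in V_0$ the set $E(a)$ is empty or equal to $V_0$. Certainly $E(a)\subset V_0$. Suppose $b\in E(a)$. By strong connectivity, some $W\in\mathcal S$ has $c\in W(b)$. Put $G=EWE$. Then $c\in G(a)$, and also $G(c)=GE(c)\supset G(a)\ni c$. So $c\in G^k(a)$ for every $k\ge1$, and (6.3) gives $c\in E(a)$. Thus $E(a)=E(E(a))\supset V_0$, as claimed.

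The states of the new chain are the pairs $(j,V)$ reachable from $(i,V_0)$ by the transitions
$$(j,V)\longrightarrow\big(j',M_{jj'}(V)\big),\qquad\text{taken with probability }P_{jj'}.$$
Any path from $(i,V_0)$ can be continued until it lies over a loop at $i$, with pattern $W$ say. Following it by a loop with pattern $E$ leads to the set $EW(V_0)=G(c)$, where $G=EWE$. By (6.3), further repetitions of $G$ lead back to $E(c)=V_0$. So the chain is irreducible, and none of its sets $V$ is empty.

For a transition from $s=(j,V)$ to $s'=(j',V')$, let $B_{ss'}$ be the submatrix of $M_{jj'}$ with rows $V'$ and columns $V$. Property (1) holds by the definition of $V'$. The product along a path starting at $(j,V)$ consists of the columns $V$ of the corresponding product of the $M$'s, with zero rows removed. The claim therefore gives (2), for a loop at $(i,V_0)$ with pattern $E$.

Let $\lambda'$ be the exponent of the new system. By irreducibility, it is the almost sure growth rate from every initial state. Clearly $\lambda'\le\lambda_{\mathcal K}$. Conversely, if $(i,a)\in\mathcal K$, then strong connectivity gives a reachable state $(i,V)$ with $a\in V$. So, given $x_0=i$, column $a$ of $M[0,n]$ almost surely grows at rate at most $\lambda'$. All other columns vanish. Hence $\lambda_{\mathcal K}\le\lambda'$. ∎

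### 6.3 Exponential convergence

Let $(s_k)$ be the stationary two-sided chain of Proposition 6.3, with transition matrix $Q$ and stationary vector $\pi$. Put
$$\Phi_n=\mathbb E\log\|B_{s_{n-1}s_n}\cdots B_{s_0s_1}\|,\qquad\Delta_n=\Phi_{n+1}-\Phi_n .$$
By property (1), $\lambda_{\mathcal K}$ is finite.

We use Hilbert's projective metric on positive vectors,
$$d_{\rm H}(w,w')=\log\max_a(w_a/w'_a)-\log\min_a(w_a/w'_a).$$
A non-negative matrix without zero rows does not increase $d_{\rm H}$. By Birkhoff's theorem [B57], a strictly positive matrix contracts it by the factor $\tanh(\delta/4)<1$, where $\delta$ is the diameter of the image. The loop product in (2) is a coordinate projection followed by a strictly positive matrix. So it contracts $d_{\rm H}$ by an explicit factor $\tau<1$.

Choose $L$ and $p>0$ such that, from any state, the chain traverses this loop within its next $L$ steps with probability at least $p$. Put
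$$\theta=1-p(1-\tau),\qquad c_0=\max d_{\rm H}(B_{ss'}\mathbf 1,\mathbf 1).$$

**Lemma 6.4.** *We have $|\lambda_{\mathcal K}-\Delta_n|\le c_0L\,\theta^{\lfloor n/L\rfloor}/(1-\theta)$.*

*Proof.* Let $w_n=B_{s_{-1}s_0}\cdots B_{s_{-n}s_{-n+1}}\mathbf 1$. By stationarity,
$$\Delta_n=\mathbb E\log\big(\|B_{s_0s_1}w_n\|/\|w_n\|\big).$$
For a non-zero non-negative matrix $B$, the function $w\mapsto\log(\|Bw\|/\|w\|)$ is $1$-Lipschitz for $d_{\rm H}$. The vectors $w_{n+1}$ and $w_n$ are the images, under the same $n$ matrices, of two vectors at distance at most $c_0$.

Cut these $n$ steps into $\lfloor n/L\rfloor$ blocks of length $L$ and a remainder. Each block contracts by $\tau$ with conditional probability at least $p$, and no block expands. Thus
$$|\Delta_{n+1}-\Delta_n|\le\mathbb E\,d_{\rm H}(w_{n+1},w_n)\le c_0\theta^{\lfloor n/L\rfloor}.$$
So $\Delta_n$ converges, with the stated error. Its limit is $\lim\Phi_n/n=\lambda_{\mathcal K}$. ∎

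*Proof of Theorem 1.4.* By Lemma 6.2 it suffices to treat each component, and we have seen how to recognize those with $\lambda_{\mathcal K}=-\infty$. For any other component, Lemma 6.4 reduces the problem to computing $\Phi_n$ and $\Phi_{n+1}$ for some $n=O(m)$, which we take larger than $m$.

The number $\Phi_n$ is the path sum of the following network. Its inner vertices are the pairs $(k,s)$ with $0\le k\le n$, and it has three kinds of edges:

- source $\to(0,s)$, with weight $\pi_s$ and matrix $\mathbf 1$;
- $(k,s)\to(k+1,s')$, with weight $Q_{ss'}>0$ and matrix $B_{ss'}$;
- $(n,s)\to$ sink, with weight $1$ and matrix $\mathbf 1^\top$.

It has depth $n+2$ and $O(n)$ edges. Proposition 6.1 gives the cost $O(n^{3d-1}\log n)$, and the polynomial bound on bit operations. ∎

## 7 Integer matrices

Let $g_1,g_2,\dots$ be i.i.d. with finitely supported law on $\mathrm{GL}_2(\mathbb Z)$. In this section we put $G_n=g_n\cdots g_1$, $\Phi_n=\mathbb E\log\|G_n\|$ and $\Delta_n=\Phi_{n+1}-\Phi_n$.

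### 7.1 Removing cancellations

We store $G_n$ as a word in two non-negative matrices and describe the law of that word by a network. Last-exit decompositions of this kind are standard for random walks on free groups; see Lalley [L93].

**Proposition 7.1.** *The number $\Phi_n$ can be approximated within $3^{-n}$ using $O(n^6\log n)$ operations.*

*Proof.* Let $\mathcal O$ be the group of the eight signed permutation matrices, and put
$$\mathsf L=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad\mathsf R=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
A *configuration* consists of $D\in\mathcal O$ and a stack $a_1,\dots,a_k$ of letters from $\{\mathsf L,\mathsf R\}$, with $a_k$ on top. It represents the coset $Da_k\cdots a_1\mathcal O$. Every matrix in this coset has norm $\mathbf 1^\top a_k\cdots a_1\mathbf 1$.

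The group $\mathrm{GL}_2(\mathbb Z)$ is generated by $\mathcal O$ and $\mathsf L$, even as a monoid. Left multiplication by an element of $\mathcal O$ changes only $D$. For left multiplication by $\mathsf L$, write $\mathsf LD=Db^{\pm1}$ with $b\in\{\mathsf L,\mathsf R\}$. If the exponent is $+1$, push $b$. If it is $-1$, there are three cases.

- If the top letter is $b$, pop it.
- If the top letter is the other one, use $\mathsf L^{-1}\mathsf R=J\mathsf L$ or $\mathsf R^{-1}\mathsf L=J^{-1}\mathsf R$. Pop that letter, push $b$, and replace $D$ by $DJ^{\pm1}$.
- If the stack is empty, use $b^{-1}=ZbZ$. Push $b$ and replace $D$ by $DZ$.

Write each matrix in the support as a word in these generators. The walk is then simulated by a random machine with a stack and finitely many control states. The control state records $D$ and the unfinished part of the current matrix. One step depends only on the control state and the top symbol, which is $\bot$ for the empty stack. It changes the control state, and either pushes a letter, pops a letter, or leaves the stack alone. By inserting idle steps, we make each $g_i$ take the same number $r$ of steps. Put $\tau=rn$.

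For a top symbol $a$, let $Y_a^0$, $Y_a^b$ and $Y_a^-$ be the matrices, indexed by control states, of the probabilities of leaving the stack alone, pushing $b$, and popping. Let $W_a(t)$ be the corresponding matrix for runs of $t$ steps that start and end with the same occurrence of $a$ on top, never having removed it. Conditioning on the first step, and on the time at which a pushed letter is removed, gives $W_a(0)=I$ and
$$W_a(t)=Y_a^0W_a(t-1)+\sum_b\sum_{j=0}^{t-2}Y_a^b\,W_b(j)\,Y_b^-\,W_a(t-2-j).$$
All $W_a(t)$ with $t\le\tau$ are thus found in $O(n^2)$ operations.

Form a network with inner vertices $(t,c,a)$, where $0\le t\le\tau$, $c$ is a control state and $a\in\{\bot,\mathsf L,\mathsf R\}$. Let $c_*$ be the initial control state. The edges are:

- source $\to(0,c_*,\bot)$, with weight $1$ and matrix $\mathbf 1$;
- $(t,c,a)\to(t+j+1,c',b)$ for $j\ge0$ and $b\in\{\mathsf L,\mathsf R\}$, with weight $(W_a(j)Y_a^b)_{cc'}$ and matrix $b$;
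- $(t,c,a)\to$ sink, with weight $(W_a(\tau-t)\mathbf 1)_c$ and matrix $\mathbf 1^\top$.

Cut a run of $\tau$ steps at the pushes that are never undone. The run then determines a unique source-to-sink path, whose letters form the final stack. By the Markov property, the weight of a path is the total probability of the runs that determine it. So the weights sum to $1$, and the path sum is $\Phi_n$.

The network has depth $\tau+2$ and $O(n^2)$ edges. Apply Proposition 6.1 with $d=2$. ∎

### 7.2 Exponential convergence

Let $\delta(w,w')$ be the sine of the angle between the lines spanned by $w$ and $w'$. We use the following theorem of Le Page [LP82]; see [BL85, Chapter V, Proposition 2.3]. Suppose that the semigroup generated by the support preserves no finite non-empty set of lines, and contains a sequence whose normalizations converge to a matrix of rank one. Then there are $c>0$ and $\alpha,\theta\in(0,1)$ such that
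$$\mathbb E\,\delta(G_nw,G_nw')^\alpha\le c\,\theta^n\qquad\text{for all }w,w'\ne0\text{ and all }n.\tag{7.1}$$
Since $\delta\le1$, the same bound holds with exponent $1$ in place of $\alpha$.

*Proof of Theorem 1.5.* If the support generates a finite group, then $\lambda=0$. Otherwise the generated semigroup is infinite, hence unbounded. The determinants are $\pm1$, so the rank-one condition holds.

Suppose first that no finite set of lines is invariant. Let $g,g'$ be independent copies of $g_1$, independent of $G_n$. Then
$$\Delta_n=\mathbb E\log\frac{\|gG_n\|}{\|G_n\|},\qquad\Delta_{n+1}=\mathbb E\log\frac{\|gG_ng'\|}{\|G_ng'\|}.$$
For an invertible matrix $G$, the ratio $\|gG\|/\|G\|$ is a weighted average of $\|gw\|/\|w\|$ over the two columns $w$ of $G$. Also, $\log(\|gw\|/\|w\|)$ is Lipschitz for $\delta$. So by (7.1), with $e_1,e_2$ the standard basis,
$$|\Delta_{n+1}-\Delta_n|=O\Big(\sum_{j,k}\mathbb E\,\delta(G_ne_j,G_ng'e_k)\Big)=O(\theta^n).$$
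Since $\Phi_n/n\to\lambda$, we obtain $|\lambda-\Delta_n|=O(\theta^n)$. Proposition 7.1 with $n=O(m)$ gives the theorem in this case. For rational probabilities the network has rational weights of polynomial length, so the number of bit operations is polynomial.

It remains to treat an infinite group that preserves a finite set of lines. An element fixing three lines is $\pm I$, so the set has at most two members.

If some line is invariant, let $\chi(g)$ be the eigenvalue of $g$ on it. In a suitable basis all the matrices are triangular, with diagonal entries $\chi(g)$ and $\pm1/\chi(g)$. The diagonal entries give $\lambda\ge\big|\mathbb E\log|\chi(g_1)|\big|$. Lemma 6.2, applied to the entrywise absolute values, gives the reverse inequality.

Otherwise two lines are interchanged with positive probability. The induced chain on these lines is irreducible, with uniform stationary law. Each of the corresponding basis vectors therefore grows at the rate $\frac12\mathbb E\log|\det g_1|=0$, and $\lambda=0$. ∎
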